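\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Automatic continuity on group algebras]{Automatic continuity of linear maps intertwining translations or preserving zero products on group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\emergencystretch=1em
Let $G$ be a noncompact locally compact group.
A linear map from a Banach space into $M(G)$ is bounded as soon as it intertwines each left translation with some bounded operator.
Hence $L^1(G)$ has only one Banach space topology in which left translations are continuous, and Wendel's theorem holds without a continuity assumption.
For every locally compact group $G$, we deduce that a linear bijection from $L^1(G)$ or $M(G)$ onto a Banach algebra without annihilators is bounded if it preserves zero products in one direction.
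Between two group algebras, such a map is an algebra isomorphism weighted by an invertible central measure.
\end{abstract}


\maketitle

\section{Introduction}

Let $G$ be a locally compact group. We write convolution in $M(G)$ as juxtaposition and identify $g\in G$ with its point mass, so that $g\mu$ is a left translate of $\mu$. A complex-linear map $\Phi$ from a Banach space $X$ into $M(G)$ \emph{intertwines translations} if for each $g\in G$ there is a bounded operator $P_g$ on $X$ with
\begin{equation}\label{eq:int}
 \Phi(P_gx)=g\,\Phi(x)\qquad(x\in X).
\end{equation}
No common bound on the $P_g$ is assumed. Must $\Phi$ be bounded when $G$ is noncompact? This question contains two problems about $L^1(G)$. The first is the continuity of operators commuting with translations, a subject begun by Johnson \cite{J1}. The second is the uniqueness of the complete norm topology making translations continuous, a subject begun by Jarosz \cite{Jarosz}. Both have affirmative answers for $\mathbb R$ \cite{Jarosz} and for all noncompact abelian groups \cite{EMV}. There is also an intertwining theorem for maximally almost periodic groups \cite{AEV}, and a related continuity theorem for groups having an element that lies in no compact subgroup \cite{J2}. An infinite finitely generated simple torsion group belongs to none of these classes. To our knowledge the general case has remained open.

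A second question concerns linear bijections $T$ between group algebras such that
\begin{equation}\label{eq:zp}
 xy=0\quad\Longrightarrow\quad T(x)T(y)=0.
\end{equation}
Font and Hern\'andez \cite{FH} proved that they are continuous when the groups are abelian. For arbitrary groups, Alaminos, Bre\v sar, Extremera and Villena \cite{ABEV} described such maps under the assumption that they are bounded.

Theorems~\ref{thm:int} and~\ref{thm:zp} settle the two questions in full. Our plan comes from Wong's recent proof \cite{Wong} that biseparating surjections between $C^*$-algebras are continuous. He carries multiplication operators across $T$, shows by a theorem on local maps that they stay bounded, and concludes by uniqueness of the complete algebra norm. On a group algebra we carry the translations across $T$, using locality on the circle. We then need a uniqueness theorem involving translations alone, and Theorem~\ref{thm:int} provides it. Its main ingredient is Lemma~\ref{lem:chain}, which uses states of a $C^*$-algebra where the earlier work used characters or finite-dimensional representations. The form of $T$ is given in Corollary~\ref{cor:factor}.

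The first question has a negative answer for every infinite compact group, because $L^1(G)$ then has discontinuous translation invariant functionals \cite{Saeki}. Thus Corollary~\ref{cor:unique} is an exact characterization. The answer to the second question needs no restriction on the group.

\section{Results}

We denote by $m$ a left Haar measure on $G$, by $1$ the identity of $M(G)$, and by $\mathbb CG$ the $*$-algebra of finitely supported measures. We use three standard facts.

First, the \emph{separating space} $\mathfrak S(\Phi)$ of a linear map $\Phi:X\to Y$ between Banach spaces consists of the limits of sequences $\Phi(x_n)$ with $x_n\to0$. It is a closed subspace of $Y$, and it is zero exactly when $\Phi$ is bounded. For a bounded operator $Q$ defined on $Y$, the map $Q\Phi$ is bounded exactly when $Q\mathfrak S(\Phi)=0$. If $\Phi P_n=R_n\Phi$ for bounded operators $P_n$ on $X$ and $R_n$ on $Y$, then $R_n\mathfrak S(\Phi)\subseteq\mathfrak S(\Phi)$, and the \emph{stability lemma} says that the spaces $\overline{R_1\cdots R_n\mathfrak S(\Phi)}$ are eventually constant. See \cite[\S1]{Sinclair}.

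Second, let $K$ be a compact subgroup of $G$. For $\sigma\in\widehat K$, let $e_\sigma\in L^1(K)\subseteq M(G)$ be the central idempotent of $M(K)$ with $\sigma(e_\sigma)=1$ and $\tau(e_\sigma)=0$ for $\tau\ne\sigma$. By the Peter--Weyl theorem, $\nu\in M(G)$ is zero if $e_\sigma\nu=0$ for all $\sigma$, or if $\nu e_\sigma=0$ for all $\sigma$.

Third, if $g$ lies in no compact subgroup, then every compact set contains $g^n$ for only finitely many $n\in\mathbb Z$ \cite[Theorem~9.1]{HR}.

\begin{lemma}\label{lem:chain}
Let $G$ be noncompact, and let $E$ be a nonzero closed subspace of $L^1(G)$ invariant under left translations. Then there are $b_1,b_2,\ldots\in\mathbb CG$ such that
\begin{equation}\label{eq:chain}
 E\supsetneq\overline{b_1E}\supsetneq\overline{b_1b_2E}\supsetneq\overline{b_1b_2b_3E}\supsetneq\cdots.
\end{equation}
\end{lemma}
\begin{proof}
Suppose first that some $g\in G$ lies in no compact subgroup. This case is a familiar Fourier series argument; compare \cite{J2,EMV}. Choose $f\in E$ and $\phi\in C_c(G)$ with $\int f\phi\,dm\neq0$. The function $t\mapsto\sum_{n\in\mathbb Z}|\phi(g^{-n}t)|$ is bounded. Hence, for $z\in\mathbb T$,
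\[
 \ell_z(h)=\sum_{n\in\mathbb Z}z^n\int h(t)\phi(g^{-n}t)\,dm(t)
\]
defines a bounded functional on $L^1(G)$, and $\ell_z(gh)=z\ell_z(h)$. The function $z\mapsto\ell_z(f)$ is an absolutely convergent Fourier series with nonzero constant term. It is therefore nonzero at infinitely many distinct points $z_1,z_2,\ldots$. Put $b_n=g-z_n1$. Then $\ell_{z_n}$ vanishes on $b_1\cdots b_nE$ but not on $b_1\cdots b_{n-1}E$, and \eqref{eq:chain} follows.

From now on, every element of $G$ lies in a compact subgroup. In particular $G$ is unimodular. A noncompact connected locally compact group contains a closed copy of $\mathbb R$ \cite[\S4.13]{MZ}, so the identity component of $G$ is compact. By van Dantzig's theorem, $G$ has a compact open subgroup $K$. We assume that no chain \eqref{eq:chain} exists and show that $G$ is compact.

\smallskip
\emph{Step 1. There is $e\in L^1(G)\cap L^2(G)$ with $ef=f$ for all $f\in E$.}
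For $c\in\mathbb CK$, put
\[
 \Sigma(c)=\{\sigma\in\widehat K: e_\sigma cE\ne0\}.
\]
This set depends only on $\overline{cE}$. Suppose that it is infinite, and choose distinct $\sigma,\tau\in\Sigma(c)$. The space $(\sigma\oplus\tau)(\mathbb CK)$ is finite dimensional, hence closed, so it contains the integral $(\sigma\oplus\tau)(e_\tau)$. Thus some $b\in\mathbb CK$ satisfies $e_\sigma b=0$ and $e_\tau(1-b)=0$. We have
\[
 \Sigma(c)=\Sigma(cb)\cup\Sigma(c(1-b)),\qquad
 \sigma\notin\Sigma(cb),\qquad \tau\notin\Sigma(c(1-b)).
\]
So one of $\Sigma(cb)$ and $\Sigma(c(1-b))$ is an infinite proper subset of $\Sigma(c)$. If $\Sigma(1)$ were infinite, iteration would give a chain \eqref{eq:chain}. Hence $\Sigma(1)$ is finite.

Put $e=\sum_{\sigma\in\Sigma(1)}e_\sigma$. Since $K$ is open, $e\in L^1(G)\cap L^2(G)$. For $f\in E$, every $e_\sigma$ annihilates $f-ef$, so $ef=f$.

\smallskip
\emph{Step 2. A $C^*$-algebra attached to $E$.}
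Let $\lambda$ be the left regular representation of $M(G)$ on $L^2(G)$; it is a faithful $*$-representation. The closed linear span $\mathcal H$ of $\lambda(E)L^2(G)$ is invariant under left translations. Let $\pi$ be the subrepresentation of $\lambda$ on $\mathcal H$. Then $\pi(e)=1$, and
\begin{equation}\label{eq:ker}
 \pi(\mu)=0\quad\Longleftrightarrow\quad\mu E=0\qquad(\mu\in M(G)).
\end{equation}
If $0\ne h\in E$, then $h^*h\neq0$, so $\pi(h^*)\ne0$ by \eqref{eq:ker}. Thus $\pi$ is injective on $E$.

Let $\mathcal C$ be the norm closure of $\pi(\mathbb CG)$, a unital $C^*$-algebra. The map $g\mapsto\pi(g)=\pi(ge)$ is norm continuous, because $e\in L^1(G)$. Consequently $\pi(L^1(G))\subseteq\mathcal C$. The closed linear span $J$ of $\pi(E)\mathcal C$ is a two-sided ideal of $\mathcal C$, since $E$ is invariant under left translations. Let $q:\mathcal C\to\mathcal C/J$ be the quotient map.

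\smallskip
\emph{Step 3. There is a nonzero projection $p\in\mathcal C$ with $p\,\mathcal Cp=\mathbb Cp$.}
We begin with a minimal choice, as in the prime ideal theorem of Bade and Curtis \cite{BC78}. Since no chain \eqref{eq:chain} exists, there is $c\in\mathbb CG$ with $cE\ne0$ such that
\begin{equation}\label{eq:min}
 cbE\text{ is either zero or dense in }\overline{cE},\quad\text{for each }b\in\mathbb CG.
\end{equation}
Let $p$ be the orthogonal projection onto $\overline{\pi(c)\mathcal H}$, and put
\[
 \mathcal U=\{y\in\mathbb CG: y=y^*,\ \|q(\pi(cyc^*))\|<\|\pi(cyc^*)\|\}.
\]
Choose $f\in E$ with $cf\ne0$, and put $a=\pi(f)\pi(f)^*\in J$. Then $\pi(c)a\pi(c)^*=\pi(cf)\pi(cf)^*$ is a nonzero element of $J$. Every self-adjoint $y\in\mathbb CG$ with $\pi(y)$ close enough to $a$ therefore belongs to $\mathcal U$. Thus $\mathcal U\ne\emptyset$. If $y_0\in\mathcal U$ and $y=y^*\in\mathbb CG$, then $y_0+\varepsilon y\in\mathcal U$ for small real $\varepsilon$. Hence $\mathcal U$ spans $\mathbb CG$.

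Fix $y\in\mathcal U$ and put $d=\pi(cyc^*)$. Choose $z$ in the spectrum of the self-adjoint element $d$ with $|z|=\|d\|>0$, and a state $\omega$ of $\mathcal C$ with $\omega((d-z1)^2)=0$. By the Cauchy--Schwarz inequality, $\omega(dx)=z\omega(x)$ for all $x\in\mathcal C$. The state $\omega$ does not vanish on $J$, since otherwise $\|d\|=|\omega(d)|\le\|q(d)\|$. So there is $x\in\mathcal C$ for which
\[
 \ell(h)=\omega(\pi(h)x)\qquad(h\in E)
\]
is a nonzero bounded functional on $E$. It satisfies $\ell(cyc^*h)=z\ell(h)$. As $z\ne0$, it does not vanish on $cE$. It does vanish on
\[
 (cyc^*-z1)cE=c(yc^*c-z1)E.
\]
By \eqref{eq:min} this space is zero, and \eqref{eq:ker} gives $d\pi(c)=z\pi(c)$. Hence $dp=zp$. Also $\pi(c)^*p=\pi(c)^*$, so $dp=d$. We conclude that $d=zp$, and in particular that $0\neq p\in\mathcal C$.

This holds for every $y\in\mathcal U$. By linearity and continuity, $\pi(c)\,\mathcal C\,\pi(c)^*\subseteq\mathbb Cp$. For any one $y\in\mathcal U$ we have $p=z^{-1}\pi(c)\pi(y)\pi(c)^*$, and so $p\,\mathcal Cp\subseteq\pi(c)\,\mathcal C\,\pi(c)^*\subseteq\mathbb Cp$.

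\smallskip
\emph{Step 4. The group $G$ is compact.}
Take a unit vector $\xi\in p\mathcal H$ and put $\mathcal H_1=\overline{\mathcal C\xi}$. By Step~3, $p\mathcal H_1=\mathbb C\xi$. A bounded operator on $\mathcal H_1$ commuting with $\mathcal C$ therefore maps the cyclic vector $\xi$ to a multiple of itself, and so is scalar. Thus $\mathcal H_1$ carries an irreducible subrepresentation of the regular representation of the unimodular group $G$.

By the orthogonality relations \cite[14.1.1 and 14.3.3]{Dixmier}, there is $\kappa>0$ such that, whenever $\eta_1,\dots,\eta_N\in\mathcal H_1$ are orthonormal, the functions
\[
 \phi_{ij}(g)=\sqrt\kappa\,\langle\pi(g)\eta_i,\eta_j\rangle
\]
are orthonormal in $L^2(G)$. Since $\pi(e)=1$, we have $\int e\,\phi_{ii}\,dm=\sqrt\kappa$ for each $i$. Bessel's inequality gives $N\kappa\le\|e\|_2^2$, so $\mathcal H_1$ is finite dimensional. Now let $(\eta_i)$ be an orthonormal basis of $\mathcal H_1$. The integrable function $\sum_{i,j}|\phi_{ij}|^2$ is the positive constant $\kappa\dim\mathcal H_1$. Hence $m(G)<\infty$, and $G$ is compact. This contradiction proves the lemma.
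\end{proof}

\begin{theorem}\label{thm:int}
Let $G$ be a noncompact locally compact group and let $X$ be a Banach space. Every linear map $\Phi:X\to M(G)$ that intertwines translations is bounded.
\end{theorem}
\begin{proof}
For $f\in L^1(G)$, the map $\Phi_f:X\to L^1(G)$, $\Phi_f(x)=\Phi(x)f$, also satisfies \eqref{eq:int}. By linearity, it intertwines left multiplication by any $b\in\mathbb CG$ with a bounded operator on $X$. So $E=\mathfrak S(\Phi_f)$ is a closed subspace of $L^1(G)$ invariant under left translations, and the stability lemma excludes a chain \eqref{eq:chain}. By Lemma~\ref{lem:chain}, $E=0$. Thus every $\Phi_f$ is bounded, which means that $\mathfrak S(\Phi)L^1(G)=0$. It follows that $\mathfrak S(\Phi)=0$.
\end{proof}

\begin{corollary}\label{cor:unique}
For a locally compact group $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is noncompact or finite.
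\item[(b)] Every complete norm on $L^1(G)$ for which each left translation is continuous is equivalent to $\|\cdot\|_1$.
\item[(c)] Every linear map $L^1(G)\to L^1(G)$ commuting with left translations has the form $f\mapsto f\mu$ with $\mu\in M(G)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For finite groups, (b) and (c) are clear. Let $G$ be noncompact. For (b), apply Theorem~\ref{thm:int} to the identity map from the new norm to $\|\cdot\|_1$, and use the open mapping theorem. In (c) the map is bounded by Theorem~\ref{thm:int}, and Wendel's theorem \cite{Wendel} gives $\mu$.

Let $G$ be infinite and compact. We need a discontinuous invariant functional as in \cite{Saeki}, and include a short construction. Choose open sets $U_j$ with $0<m(U_j)\le2^{-j^4}$, and put $f=\sum_j j^{-2}m(U_j)^{-1}1_{U_j}$. Suppose that
\[
 f=\alpha1_G+\sum_{i=1}^k(h_i-g_ih_i)\qquad(\alpha\in\mathbb C,\ h_i\in L^1(G),\ g_i\in G).
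\]
Let $N$ consist of the identity of $G$ and the $g_i^{\pm1}$, and put $\phi_j=j^{-3}\sum_{0\le r<j^3}1_{N^rU_j}$. Then $0\le\phi_j\le1$, $\phi_j=1$ on $U_j$, and $|\phi_j(g_it)-\phi_j(t)|\le j^{-3}$ for all $t\in G$. Hence
\[
 j^{-2}\le\int f\phi_j\,dm\le|\alpha|\,|N|^{j^3}2^{-j^4}+j^{-3}\sum_i\|h_i\|_1,
\]
which fails for large $j$.

There is therefore a left invariant linear functional $\varphi$ with $\varphi(1_G)=0$ and $\varphi(f)=1$. It is not a multiple of the Haar integral, so it is discontinuous. The map $Q(h)=h+\varphi(h)1_G$ is an unbounded linear bijection commuting with left translations. Thus (c) fails, and the complete norm $h\mapsto\|Q(h)\|_1$ shows that (b) fails.
\end{proof}

We turn to zero products. Let $W$ be the algebra of absolutely convergent Fourier series on $\mathbb T$. Finite subsets of $\mathbb T$ and the diagonal of $\mathbb T^2$ are sets of spectral synthesis \cite[Theorem~7.5.2]{Rudin}. The next lemma is from \cite{ABEV}; we recall the proof.

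\begin{lemma}\label{lem:wiener}
Let $\psi$ be a bounded bilinear map from $W\times W$ into a Banach space, with $\psi(u,v)=0$ whenever $uv=0$. Then $\psi(w,1)=\psi(1,w)$ for all $w\in W$.
\end{lemma}
\begin{proof}
Regard $\psi$ as a bounded linear map on $W\widehat\otimes W$, the algebra of absolutely convergent Fourier series on $\mathbb T^2$. Let $k$ in this algebra vanish near the diagonal. Choose a finite partition of unity $(u_i)$ in $W$ so fine that $k\cdot(u_i\otimes u_j)=0$ whenever the supports of $u_i$ and $u_j$ meet. If the supports are disjoint, then $\psi$ annihilates every multiple of $u_i\otimes u_j$. So $\psi(k)=0$. By synthesis, $\psi$ annihilates $w\otimes1-1\otimes w$.
\end{proof}

Call a Banach algebra $B$ \emph{faithful} if each of the conditions $vB=0$ and $Bv=0$ forces $v=0$.

\begin{lemma}\label{lem:transport}
Let $A$ be $L^1(G)$ or $M(G)$, and let $B$ be a faithful Banach algebra. Let $S,T:A\to B$ be linear bijections such that $S(x)T(y)=0$ whenever $xy=0$. If $\nu$ is an idempotent of $M(G)$ or an element of $G$, then
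\[
 S(x\nu)T(y)=S(x)T(\nu y)\qquad(x,y\in A).
\]
\end{lemma}
\begin{proof}
Write $\beta(x,y)=S(x)T(y)$. If $\beta(x,y)=0$ for all $y$, then $x=0$, and likewise with the variables exchanged. If $\nu,\nu'\in M(G)$ and $\nu\nu'=\nu'\nu=\nu$, then the hypothesis gives
\begin{equation}\label{eq:cut}
 \beta(x\nu,y)=\beta(x\nu,\nu'y),\qquad \beta(x,\nu y)=\beta(x\nu',\nu y).
\end{equation}
Taking $\nu'=\nu$ proves the assertion for idempotents.

Fix $g\in G$. The map $u\mapsto u(g)=\sum_n\hat u(n)g^n$ is a contractive unital homomorphism from $W$ into $M(G)$. We abbreviate $xu(g)$ and $u(g)y$ to $xu$ and $uy$. Let $I$ be the ideal of those $u\in W$ for which both $x\mapsto S(xu)$ and $y\mapsto T(uy)$ are bounded. Let $F\subseteq\mathbb T$ be its common zero set. Since $W$ is regular, $I$ contains every function in $W$ that vanishes near $F$.

We show that $F$ is finite by the gliding hump of Bade and Curtis \cite{BC60}. Otherwise there are pairwise disjoint open arcs, each meeting $F$. Choose $u_n,v_n\in W$ supported in the $n$th arc, with $u_nv_n=u_n$ and with $u_n$ nonzero at a point of $F$. Then $u_n\notin I$. The two sides play symmetric roles, so after passing to a subsequence we may assume that every map $x\mapsto S(xu_n)$ is unbounded. Its separating space is nonzero and $B$ is faithful. Hence there is $y_n\in A$ such that
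\[
 x\longmapsto S(xu_n)T(y_n)=\beta(xu_n,v_ny_n)
\]
is unbounded. Choose $x_n$ with
\[
 \|x_nu_n\|\le2^{-n},\qquad\|\beta(x_nu_n,v_ny_n)\|>n\|T(v_ny_n)\|,
\]
and put $x=\sum_nx_nu_n$. Since $(x-x_nu_n)v_ny_n=0$, we have $S(x)T(v_ny_n)=\beta(x_nu_n,v_ny_n)$. Thus $\|S(x)\|>n$ for all $n$, which is absurd.

Let $w\in W$ vanish near $F$, and choose $v\in W$ vanishing near $F$ with $vw=w$. As $v\in I$, Lemma~\ref{lem:wiener} applies to $(u,u')\mapsto\beta(xuv,vu'y)$. It gives $\beta(xw,vy)=\beta(xv,wy)$. By \eqref{eq:cut},
\begin{equation}\label{eq:away}
 \beta(xw,y)=\beta(x,wy)\qquad(x,y\in A).
\end{equation}
Suppose that $x_n\to0$ and $S(x_n)\to S(x)$. Using \eqref{eq:away} twice, and then the fact that $w\in I$, we obtain
\[
 \beta(xw,y)=\beta(x,wy)=\lim\beta(x_n,wy)=\lim\beta(x_nw,y)=0.
\]
So $xw=0$ for every $w$ vanishing near $F$. Put $r(z)=\prod_{t\in F}(z-t)$. Synthesis for $F$ now gives
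\begin{equation}\label{eq:sep}
 S(x)\in\mathfrak S(S)\quad\Longrightarrow\quad xr=0.
\end{equation}

Let $L$ be the closed subgroup generated by $g$. For $t\in F$, put $\epsilon_t=e_\chi$ if $L$ is compact and has a character $\chi$ with $\chi(g)=t$; such a character is unique. Otherwise put $\epsilon_t=0$. The $\epsilon_t$ are mutually orthogonal idempotents, and $g\epsilon_t=\epsilon_tg=t\epsilon_t$. Put $\epsilon=\sum_{t\in F}\epsilon_t$. We claim that
\begin{equation}\label{eq:eig}
 xr=0\quad\Longrightarrow\quad x=x\epsilon.
\end{equation}
If $L$ is compact and $xr=0$, then $r(\chi(g))\,xe_\chi=0$ for all $\chi\in\widehat L$. Hence every $e_\chi$ annihilates $x-x\epsilon$ from the right, and \eqref{eq:eig} follows. If $L$ is not compact, then each compact set has infinitely many pairwise disjoint right translates by powers of $g$. If $xg=tx$ with $t\in\mathbb T$, the finite measure $|x|$ is invariant under these translations, so $x=0$. Thus $xr=0$ forces $x=0$, and \eqref{eq:eig} holds again.

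The map $x\mapsto S(x(1-\epsilon))$ is bounded. Indeed, let $x_n\to0$ and $S(x_n(1-\epsilon))\to S(x)$. Then $x=x\epsilon$ by \eqref{eq:sep} and \eqref{eq:eig}. The assertion for idempotents gives
\[
 \beta(x,y)=\beta(x,\epsilon y)=\lim\beta(x_n(1-\epsilon),\epsilon y)=0\qquad(y\in A),
\]
so $x=0$. Symmetrically, $y\mapsto T((1-\epsilon)y)$ is bounded. We may therefore apply Lemma~\ref{lem:wiener} to $(u,u')\mapsto\beta(xu(1-\epsilon),(1-\epsilon)u'y)$, with $w(z)=z$. Together with \eqref{eq:cut}, this yields
\[
 \beta(xg(1-\epsilon),y)=\beta(x,(1-\epsilon)gy).
\]
For $t\in F$ we also have
\[
 \beta(xg\epsilon_t,y)=t\beta(x\epsilon_t,y)=t\beta(x,\epsilon_ty)=\beta(x,\epsilon_tgy).
\]
Adding these identities gives $\beta(xg,y)=\beta(x,gy)$.
\end{proof}

\begin{theorem}\label{thm:zp}
Let $G$ be a locally compact group, let $A$ be $L^1(G)$ or $M(G)$, and let $T$ be a linear bijection from $A$ onto a faithful Banach algebra $B$. Each of the following conditions implies that $T$ is a homeomorphism:
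\begin{enumerate}
\item[(a)] $T$ satisfies \eqref{eq:zp};
\item[(b)] $B$ has an involution, and $T(x)^*T(y)=0$ whenever $x^*y=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $S=T$ in case (a) and $S(x)=T(x^*)^*$ in case (b). Then Lemma~\ref{lem:transport} applies to $S$ and $T$. Let $\nu$ be an idempotent of $M(G)$ or an element of $G$, and transport left multiplication by $\nu$ to $B$:
\[
 P_\nu(v)=T(\nu\,T^{-1}(v))\qquad(v\in B).
\]
The lemma says that $S(x)P_\nu(v)=S(x\nu)v$. If $v_n\to0$ and $P_\nu(v_n)\to v$, it follows that $S(x)v=0$ for all $x\in A$, so $v=0$. By the closed graph theorem, $P_\nu$ is bounded.

If $G$ is noncompact, then $T^{-1}(P_gv)=g\,T^{-1}(v)$ for all $g\in G$, and $T^{-1}$ is bounded by Theorem~\ref{thm:int}. If $G$ is compact and $\sigma\in\widehat G$, then $e_\sigma A$ is finite dimensional. So $P_{e_\sigma}$ is a bounded operator of finite rank, and the map
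\[
 v\longmapsto e_\sigma T^{-1}(v)=T^{-1}(P_{e_\sigma}v)
\]
is bounded. Hence $e_\sigma\mathfrak S(T^{-1})=0$ for all $\sigma$, and $T^{-1}$ is again bounded. In both cases the open mapping theorem finishes the proof.
\end{proof}

\begin{corollary}\label{cor:factor}
Let $T$ be a linear bijection from $L^1(G)$ onto a faithful Banach algebra $B$.
\begin{enumerate}
\item[(a)] $T$ satisfies \eqref{eq:zp} if and only if $T(x)T(y)=T(\mu xy)$ for all $x,y$ and some central $\mu\in M(G)$. In that case $T^{-1}$ also preserves zero products, and $B$ is semisimple.
\item[(b)] Suppose that $B$ is spanned by products, as it is when $B=L^1(H)$ for a locally compact group $H$. Then $T$ satisfies \eqref{eq:zp} if and only if $T(x)=\theta(\mu x)$, where $\mu\in M(G)$ is central and invertible and $\theta:L^1(G)\to B$ is a bounded algebra isomorphism.
\end{enumerate}
Both $\mu$ and $\theta$ are determined by $T$.
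\end{corollary}
\begin{proof}
Either formula clearly implies \eqref{eq:zp}. Conversely, assume \eqref{eq:zp} and put $A=L^1(G)$. Theorem~\ref{thm:zp} shows that $T$ and $T^{-1}$ are bounded, after which we can argue as in \cite{ABEV,Wong}.

The product $x\star y=T^{-1}(T(x)T(y))$ on $A$ is bounded, associative and faithful. Lemma~\ref{lem:transport} gives $(xg)\star y=x\star(gy)$ for $g\in G$. Integrating against $a\in A$, we get $(xa)\star y=x\star(ay)$. For $z\in A$ it follows that
\[
 ((x\star y)a)\star z=x\star(y\star(az))=(x\star(ya))\star z.
\]
Hence $(x\star y)a=x\star(ya)$, and similarly $a(x\star y)=(ax)\star y$.

Let $(a_i)$ be a bounded approximate identity of $A$. Then $(xy)\star a_i=x\star(ya_i)\to x\star y$. By Cohen's theorem every element of $A$ is a product, so $V(z)=\lim_iz\star a_i$ defines a bounded operator on $A$. It satisfies
\[
 x\star y=V(xy),\qquad V(za)=V(z)a,\qquad V(az)=aV(z).
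\]
By Wendel's theorem $V(z)=\mu z$ for some $\mu\in M(G)$, and the last identity shows that $\mu$ is central. This proves the formula in (a).

If $V(z)=0$, then $z\star y=V(z)y=0$ for all $y$, so $z=0$. Thus $T^{-1}$ preserves zero products. Moreover $V(x\star y)=V(x)V(y)$, so $B$ is isomorphic to the ideal $\mu A$ of the semisimple algebra $A$. Hence $B$ is semisimple.

In (b), the operator $V$ is also surjective. Wendel's theorem, applied to $V^{-1}$, shows that $\mu$ is invertible. Then $\theta(x)=T(\mu^{-1}x)$ is a bounded algebra isomorphism with $T(x)=\theta(\mu x)$. Any factorization of this kind implies the formula in (a), which determines $\mu$ and hence $\theta$.
\end{proof}

If a linear surjection $T$ from $L^1(G)$ onto an arbitrary Banach algebra $B$ preserves zero products in both directions, then $T$ is injective and $B$ is faithful, because $x^*x$ and $xx^*$ are nonzero for $x\ne0$. So Theorem~\ref{thm:zp} contains the group algebra analogue of the zero product theorem of \cite{Wong}.

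For preservation in one direction, both hypotheses are needed. If $B$ has zero multiplication, every linear map into $B$ satisfies \eqref{eq:zp}. As for injectivity, fix a free ultrafilter on $\mathbb Z$, and consider the functions in $L^1(\mathbb T)$ whose Fourier coefficients vanish on some member of it. They form a proper dense subspace, and a nonzero functional annihilating this subspace is a discontinuous surjection onto $\mathbb C$ satisfying \eqref{eq:zp}.

Theorem~\ref{thm:int} applies equally to every left invariant subspace of $M(G)$, including Segal algebras and Beurling algebras with weight at least one. When $G$ is noncompact, such a subspace has at most one Banach space topology making left translations continuous. We make no claim about $L^p(G)$ for $p>1$.

\section*{Disclosure of AI Use}

This paper, including its proofs, was produced by Claude, an AI system made by Anthropic.

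\end{document}
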